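# Bosonic fractional quantum Hall conductance in shaken honeycomb lattices with trivial dispersive bands: a proof in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard-core bosons in a uniformly shaken honeycomb lattice can have a Hall conductance of exactly 1/2 in the thermodynamic limit. The lattice has only nearest-neighbor hopping and a nearest-neighbor interaction of any nonzero strength. For a suitable closed shaking trajectory, the prethermal Floquet Hamiltonian at filling 1/4 has a gap independent of the system size. Its ground states are crystals, and the 16 states of each crystal share a Chern number of 8. The single-particle Floquet bands have zero Chern number, and their gap can be an arbitrarily small fraction of their width. The result follows from a more general one: uniform shaking can make the atoms form a crystal that carries any prescribed periodic, finite-range, number-conserving Hamiltonian.

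## I. Introduction

The fractional quantum Hall (FQH) effect of bosons is a long-standing goal of cold-atom physics, and a two-atom Laughlin state has been observed in an optical lattice [1]. Proposals for large systems usually rely on a flat Chern band [2]. Lattice shaking is a convenient way to make Chern bands [3,4], although it also induces interactions that tend to weaken FQH states [5]. Miao *et al.* [6] found a conductance of 1/2 for hard-core bosons at filling 1/4 in a circularly shaken honeycomb lattice, with a band gap comparable to the band width. Their evidence is numerical, on at most 36 sites, and their scheme uses a Feshbach resonance to make the nearest-neighbor (NN) interaction comparable to the hopping.

Other work has relaxed the conditions on the band. FQH states have been found numerically in trivial bands [7], most recently for fermions in a one-band model with engineered plaquette interactions [8]. Exact lattice Laughlin states are known in special flat bands [9]. A uniform gap has been proved for the continuum Laughlin state [10], and gap bounds have been extended to vortexable bands, where stability against band dispersion was left open [11]. To our knowledge, no published work proves a gapped FQH phase of a shaken lattice in the thermodynamic limit.

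Here we give such a proof. We keep the NN Hamiltonian and the filling of Ref. [6] and change only the shaking trajectory. No superlattice or local addressing is used, the NN interaction can be arbitrarily weak, and the bands need be neither flat nor topological. The phase is a fractional Hall crystal [12]. This is an existence theorem, and the trajectory is far too long for present experiments.

The main new step is the crystal construction of Sec. III. It draws on Lie-algebraic and global control [13,14] and on the use of classical patterns to program translation-invariant Hamiltonians [15]. Here the pattern itself must be generated from uniform hopping and repulsion, with errors independent of the system size. The FQH model placed on the crystal is a variant of the soluble models of Levin, Burnell, Koch-Janusz, and Stern [16]; see also Ref. [17]. Its stability proof adapts that of Bravyi and Hastings [18].

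## II. Shaken honeycomb lattices and their Floquet Hamiltonians

Label the sites of a torus by $(r,A)$ and $(r,B)$, $r\in\mathbb Z_L^2$, with occupations $\alpha_r,\beta_r\in\{0,1\}$. The neighbors of $(r,A)$ are $(r+e,B)$ with $e\in\mathcal E=\{(0,0),(1,0),(0,1)\}$. The three bond vectors $\delta_e$ sum to zero. With $\hbar=1$, the Hamiltonian in the lattice frame is [6]

$$
H_{\rm sh}(t)=K(p(t))+VD,\qquad K(p)=-t_0\sum_{e\in\mathcal E}\big(e^{ip\cdot\delta_e}K_e+{\rm h.c.}\big),\tag{1}
$$

$$
K_e=\sum_r b^\dagger_{r,A}b_{r+e,B},\qquad D=\sum_{r,e}\alpha_r\beta_{r+e}.
$$

Here $p(t)$ is the atomic mass times the lattice velocity. Let $U_F$ be the propagator over one period $T$, and let $N$ be the particle number.

A boundary twist $\theta=(\theta_1,\theta_2)$ multiplies each matrix element of a local term by $e^{i\theta\cdot\Delta N}$, where $\Delta N_j$ is the net number of bosons carried across the $j$th seam of the torus. Terms of diameter above $L/4$ are left untwisted. The Hall conductance, in units of $1/h$, is the Chern number of the ground multiplet over $\theta$ divided by its dimension [19]. The flatness ratio is the band gap divided by the width of the lower band.

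Throughout, constants are independent of $L$. We write $\epsilon_L$ and $f(R)$ for quantities that decay faster than any power of $L$ and $R$.

**Theorem 1.** *Fix $t_0\ne0$, $V\ne0$, and $F>0$. There is an integer $\ell$ such that, for every sufficiently small $s>0$, some closed polygonal trajectory has the following properties for all large $L\in\ell\mathbb Z$.*

*(a) There is a quasi-local, translation-invariant, number-conserving Hamiltonian $H_*$ such that, for every local $O$ and all $n\ge0$,*

$$
\big\|U_F^{-n}OU_F^{n}-e^{insH_*}Oe^{-insH_*}\big\|\le C_O(1+ns)^3\exp\Big[-\frac{c}{s\ln^3(1/s)}\Big].\tag{2}
$$

*(b) At filling $1/4$ and for every twist, the lowest $16\ell^2$ levels of $H_*$ lie within $\epsilon_L$ of each other. A gap of at least $1/4$ separates them from all other levels.*

*(c) These levels have total Chern number $8\ell^2$, so the Hall conductance is exactly $1/2$.*

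*(d) The two single-particle Floquet bands are separated, have Chern number zero, and have flatness ratio below $F$.*

The trajectory does not depend on $L$. In physical units the effective Hamiltonian is $sH_*/T$.

We first identify Hamiltonians that shaking can produce. Let $\mathfrak g$ be the smallest real vector space that contains $D$ and all $zK_e+\bar zK_e^\dagger$, and is closed under $i[\cdot,\cdot]$. Its elements are translation-invariant sums of finite-range terms. For $X=\sum_ZX_Z$, with connected supports $Z$, define

$$
\|X\|_\kappa=\sup_x\sum_{Z\ni x}e^{\kappa|Z|}\|X_Z\|.
$$

**Lemma 1.** *Let $X\in\mathfrak g$ and $\kappa>0$. For every small $s>0$, some closed polygonal trajectory gives, on all large tori,*

$$
U_F=\mathcal T\exp\Big[-i\int_0^s\big(X+R(\tau)\big)d\tau\Big],\qquad \|R(\tau)\|_\kappa\le s,\tag{3}
$$

*where $R$ is translation invariant and conserves $N$.*

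The proof is in Appendix A. The hard-core constraint is kept exactly, so all density-dependent terms induced by the drive are included.

## III. Programmable crystals of hard-core bosons

Uniform shaking cannot address a site. It can, however, make a hop conditional on the surrounding occupations. We use this to build a Hamiltonian that favors a crystal, whose atoms then supply the addresses.

Let the *target* be any periodic, finite-range, number-conserving Hamiltonian of hard-core bosons on a square lattice with $m\ge2$ sites per vertex. Choose a large even multiple $k$ of its period, and then a large $\ell\in12k\mathbb Z$. These choices depend only on $m$, the period, and the range.

Appendix B defines diagonal projectors $P_r$, called *anchors*, and a translation-invariant sum $\mathcal D_0$ of diagonal local projectors that counts crystal defects. The kernel of $\mathcal D_0$ is the direct sum of the $\ell^2$ translates of one crystal. In that crystal, $P_r=1$ exactly for $r\in\ell\mathbb Z^2$. All occupations are fixed except on $mk^2$ *data sites* per $\ell\times\ell$ cell, and these sites form a copy of the target lattice. Let $h_r$ be the sum of the target terms assigned to the cell anchored at $r$.

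**Theorem 2.** *For every $M>0$ there is an $H_0\in\mathfrak g$ that vanishes for $N\le1$, and there are constants $\mu,\mu'$, such that $H=H_0+\mu N+\mu'$ satisfies*

$$
H\ge\sum_rP_rh_r+M\mathcal D_0,\qquad H\psi=\sum_rP_rh_r\psi\quad\text{for }\psi\in\ker\mathcal D_0 .\tag{4}
$$

Thus $H$ acts on every crystal exactly as the target, and defects can be made as costly as needed. At fixed filling, $H$ and $H_0$ differ by a constant.

## IV. Many-body topology of the crystal

We now choose the target. Each vertex $v$ carries two fermion species with two orbitals each, and $n_{1,v},n_{2,v}$ count the species. Each oriented link $l$ carries a field $E_l\in\{0,1,2,3\}$, which $U_l$ raises by one modulo 4. We impose the Gauss law

$$
n_{1,v}+n_{2,v}-2\equiv({\rm div}E)_v\pmod4 .
$$

The fermions hop through the gauge-invariant terms $c^\dagger_vU_lc_{v'}$. At $U_l=1$ their Hamiltonian $H_f$ has the Bloch form [20]

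$$
\mathsf h(\mathbf k)=\sin k_1\,\sigma_x+\sin k_2\,\sigma_y\tau_z+(1-\cos k_1-\cos k_2)\,\sigma_z,\tag{5}
$$

where $\tau_z$ distinguishes the species. Its energies are $\pm\omega$, with $\omega^2=1+2(1-\cos k_1)(1-\cos k_2)\ge1$. The two lower bands have opposite unit Chern numbers, and we name the species so that $C_1=-1$ and $C_2=1$. The flux projector of a plaquette is the projector onto $\prod U_l^{\pm1}\ne1$.

By the Gauss law,

$$
q_v=\tfrac14(n_{1,v}-1)-\tfrac34(n_{2,v}-1)-\tfrac14({\rm div}E)_v\tag{6}
$$

is an integer. Both $H_f$ and the flux projectors conserve $\sum_vq_v$. Appendix C encodes each vertex in $m=16$ boson sites holding $8+q_v$ bosons, with local *code projectors* that detect invalid configurations. The target is $H_f$ plus $M$ times the sum of all code and flux projectors. It has period 2 and conserves the boson number.

Apply Theorem 2 with the same $M$ and with $k$ a large power of 2. Appendix D shows that, for large $M$, $H$ has $16\ell^2$ lowest levels split by at most $\epsilon_L$, with a gap of at least $1/2-\epsilon_L$ above them. For each crystal position and each of the 16 holonomies of a flux-free gauge field, the state has both lower bands filled.

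These states have $\sum_vq_v=0$, so the data sites hold $8k^2$ bosons per cell. By Appendix B the other sites hold $3n_{\rm m}+1$ bosons, where $n_{\rm m}$ can be any integer from $\ell^2/8+1$ to $\ell^2/4-1-16k^2$. We choose

$$
n_{\rm m}=(\ell^2/2-1-8k^2)/3 .
$$

This is an integer because $3\mid\ell$ and $3\nmid k$, and it lies in the allowed range for large $\ell$. The filling is then exactly $1/4$.

Next we compute the Chern number of one crystal. Moving a seam is a $2\pi$-periodic gauge transformation, so we may place the seams between target vertices. By Eq. (6), a term that crosses seam $j$ transfers

$$
\Delta N_j=\tfrac14\Delta n_1-\tfrac34\Delta n_2+\tfrac14\Delta\Phi_j,\qquad \Phi_j=\sum_{l\in\text{seam }j}E_l,
$$

where $\Delta n_{1,2}$ count the fermions carried across. Conjugation by $e^{i\theta\cdot\Phi/4}$, which has period $8\pi$, removes the last contribution. The two species are left with boundary phases $\theta/4$ and $-3\theta/4$ in addition to the holonomy.

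On the torus $0\le\theta_j\le8\pi$, these phases cover the fermion twist tori with degrees 1 and 9. Each of the 16 filled-band states therefore has Chern number $C_1+9C_2=8$ there. This torus covers the physical one 16 times, so

$$
\mathcal C_{\rm crystal}=\frac{16\times8}{16}=8,\qquad \sigma_H=\frac{8\ell^2}{16\ell^2}=\frac12 .\tag{7}
$$

The next section shows that the ground multiplet stays isolated at every twist. By continuity, it is always spanned by these eigenstates.

## V. Robustness against band dispersion and Floquet heating

Say that $W=\sum_xW_x$ has *strength* $\eta$ if $\|W_x\|\le\eta$ and $W_x$ is within $\eta f(R)$ of an operator supported within distance $R$ of $x$. Appendix E proves the following.

**Lemma 2.** *There is an $\eta_0>0$ with this property. Let $W$ be Hermitian and translation invariant, of strength at most $\eta_0$, with $f(R)=e^{-c\sqrt R}$ for a fixed $c>0$. Then for large $L$, the lowest $16\ell^2$ levels of $H+W$ are split by at most $\epsilon_L$ and have a gap of at least $3/8$ above them.*

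*Proof of Theorem 1.* Since $[K_0,K_0^\dagger]=N_A-N_B$, the algebra $\mathfrak g$ contains

$$
Y=-\sum_e(K_e+K_e^\dagger)+\Delta\,(N_A-N_B),\qquad\Delta=\min(1,F/2).
$$

Apply Lemma 1 to $X=H_0+\xi Y$, with a small fixed $\xi>0$ and a large fixed $\kappa$.

Equation (3) is the propagator of a drive with period $s$ and bounded local strength. Theorems 2.1 and 2.3 of Abanin, De Roeck, Ho, and Huveneers [21] give an $H_*$ that obeys Eq. (2) and

$$
\|H_*-X\|_{\kappa_s}\le Cs,\qquad\kappa_s\ge c/\ln(1/s).
$$

Their norm takes the supremum over time term by term. Ours controls it for large $\kappa$, because the number of connected sets grows only exponentially with size. Their construction uses commutators and time integrals, so it preserves both symmetries. This proves (a).

We have $se^{-\kappa_sR}\le\sqrt s\,e^{-c'\sqrt R}$, so $W=H_*-H_0$ has strength $O(\xi+\sqrt s)$. A gauge transformation spreads any twist evenly over the torus. Up to an operator of norm $\epsilon_L$, the twist is then a translation-invariant perturbation of strength $O(1/L)$. Lemma 2 therefore applies to $H+\lambda W$ for every twist and all $0\le\lambda\le1$. The ground projector is continuous along this family, so its particle number and Chern number are constant. Together with Eq. (7), this proves (b) and (c).

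For one particle $H_0=0$, so $U_F=e^{-is\xi Y}+O(s^2)$ up to a phase. The bands of $Y$ are $\pm(\Delta^2+|1+e^{ik_1}+e^{ik_2}|^2)^{1/2}$. Their gap is $2\Delta$ and their width exceeds 2. Their Chern numbers vanish because $Y$ is real. These properties give (d) for $s\ll\xi\Delta$. ∎

## VI. Conclusions

Uniform shaking of the NN hard-core honeycomb model can produce a gapped phase with Hall conductance 1/2 at filling 1/4 in the thermodynamic limit. This requires no flat band, no Chern band, and no minimum NN interaction. The effective Hamiltonian governs local observables for a number of periods that is nearly exponential in $1/s$.

The result has three limitations. First, it concerns the single-band model (1), with a very long period and a very small gap in physical units; higher bands are not treated. Second, the state breaks translation symmetry and has $\mathbb Z_4$ topological order, so it differs from the twofold degenerate state of Ref. [6] despite having the same conductance. Third, we give no preparation protocol. Whether circular shaking yields a Laughlin phase in the thermodynamic limit remains open.

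## Appendix A: Effective Floquet Hamiltonian

We prove Lemma 1 by the recurrence argument of control theory [13], with errors measured locally. Say that $U$ approximates $U'$ with error $\eta$ if $U=U'W$, where $W$ is generated by a translation-invariant, number-conserving $R(\tau)$ with $\int\|R\|_\kappa d\tau\le\eta$. We use two facts.

(i) Nested-commutator series converge at short times (Sec. 4 of Ref. [21]). For finite-range $X$ and small $u$, $\|e^{iuX}Re^{-iuX}\|_\kappa\le2\|R\|_{\kappa+1}$. Moreover, for finite-range $X$ and $X'$,

$$
e^{-iuX}e^{-iuX'}\approx e^{-iu(X+X')},\qquad e^{-iuX}e^{-iuX'}e^{iuX}e^{iuX'}\approx e^{-u^2[X,X']},
$$

with errors $O(u^2)$ and $O(u^3)$. To see this, differentiate the ratio of the two sides with respect to $u$. The lower orders of the series cancel.

(ii) For every $\vartheta$, conjugation by $e^{i\vartheta D}$ adds only nearest neighbors to a support. Hence $\|e^{i\vartheta D}Re^{-i\vartheta D}\|_\kappa\le4\|R\|_{4\kappa}$.

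Call $X$ *reachable* if, for every $\kappa$ and all small enough $|u|$, piecewise constant velocities approximate $e^{-iuX}$ with arbitrarily small error.

Since $\sum_e\delta_e=0$, shifts of $p$ can multiply the three hoppings by any of the sign patterns $(+++)$, $(+--)$, $(-+-)$, and $(--+)$. The four resulting operators $K(p)$ sum to zero. Cycling through them in a time $\tau$ approximates $e^{-i\tau VD}$ with error $O(\tau^2)$. By (ii), $t/\tau$ cycles approximate $e^{-itVD}$ with error $O(t\tau)$, for any $t>0$. Because $e^{2\pi iD}=1$, negative times are also available. So $D$ is reachable.

Alternating $e^{-iu(K(p)+VD)/n}$ with $e^{iuVD/n}$ approximates $e^{-iuK(p)}$ for $u>0$, with error $O(u^2/n)$. Negative $u$ follows because $-K(p)$ is the sum of the other three patterns. So $K(p)$ is reachable.

By (i), $n$ repetitions of the two product formulas approximate sums and commutators with errors $O(n^{-1})$ and $O(n^{-1/2})$. We fix $n$ first, and then implement the finitely many factors as accurately as needed. Reachable operators thus form a Lie algebra. The sum of two sign patterns isolates one bond direction with an arbitrary phase, so this algebra contains $\mathfrak g$.

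Now take $U_F=e^{-isX}W$ with error $s^2/2$ in the norm $\|\cdot\|_{\kappa+1}$. Parametrize $W(\tau)$ on $[0,s]$ so that its generator has norm at most $s/2$. The generator of $e^{-i\tau X}W(\tau)$ then has the form (3).

Finally, $K(p)$ is periodic in $p$ under a two-dimensional lattice of shifts. Dividing each time step among equivalent velocities makes the mean velocity zero without changing $H_{\rm sh}(t)$. This closes the trajectory. ∎

## Appendix B: Construction of the crystal

We prove Theorem 2. We work in the complexification of $\mathfrak g$, whose Hermitian part is $\mathfrak g$, and use the same symbol for it. Distances are in the maximum norm.

### 1. Filters and swaps

Let $G\in\mathfrak g$ be diagonal in the occupation basis. Commutation with $G$ multiplies $\langle c'|X|c\rangle$ by the change $G(c')-G(c)$. For finite-range $X$, this change takes finitely many values. By polynomial interpolation, we may multiply the matrix elements of $X$ by any function of finitely many such changes and remain in $\mathfrak g$. We call this *filtering*.

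The operator $K_e+K_e^\dagger$ is a sum over disjoint bonds. Conjugation by $\exp[i\frac\pi2(K_e+K_e^\dagger)]$ therefore acts on any finite-range $X$ as a polynomial in the commutator, and it preserves $\mathfrak g$. On a bond $xx'$ it sends $n_x\to n_{x'}$ and $b_x^\dagger\to ib^\dagger_{x'}(1-2n_x)$. In particular, it sends $D_d=\sum_r\alpha_r\beta_{r+d}$ to $D_{2e-d}$.

Composing these swaps on $D$ and $K_0$ shows that $\mathfrak g$ contains

$$
I_a^\pm=\sum_{t\in T_a^\pm}D_t,\qquad J_d=\sum_rb^\dagger_{r,A}b_{r+d,B}\,Z_r ,
$$

for all $a\in\mathbb Z^2$ and $d\in2\mathbb Z^2$. Here $T_a^\pm=2a\pm\mathcal E$, and $Z_r$ is a product of signs $1-2n_x$ on other sites within distance $C|d|$ of $r$. We call $a$ a *label*. For $a\neq0$, the hop $j_r=b^\dagger_{r,A}b_{r,B}$ changes $I_a^\pm$ by

$$
w^\pm_{r,a}=\sum_{t\in T_a^\pm}(\beta_{r+t}-\alpha_{r-t}).
$$

### 2. Data sites and anchors

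For a target vertex $v$, put $p_v=(\ell/k)\big(v+(\tfrac13,\tfrac13)\big)\in4\mathbb Z^2$. Its data sites are $(p_v,A)$ and $(p_v+(4j,0),B)$ for $1\le j<m$. Give a data site $(x,B)$ the label $x/2$, and a data site $(x,A)$ the label $-x/2$. For large $\ell$ these labels are distinct, lie in $2\mathbb Z^2$, and are far from $(\ell/2)\mathbb Z^2$. Their *crosses* $T_a^+\cup T_a^-$ are disjoint.

Next choose an $(\ell/2)$-periodic set of signed *marker labels*:

- The labels $(1,0)$ and $(2,0)$ have sign $-1$.
- All other labels with odd first coordinate have sign $+1$.
- Any further labels, except $0$ and the data labels, may be added with sign $+1$.

The number $n_{\rm m}$ of marker labels per period can thus be any integer from $\ell^2/8+1$ to $\ell^2/4-1-mk^2$.

Let $\Pi_r$ project onto $w^+_{r,a}=3\,{\rm sign}(a)$ for all marker labels with $|a|\le5\ell$. A positive sign forces three $B$ sites to be full and three $A$ sites to be empty. A negative sign forces the reverse. These projectors exclude one another:

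$$
\Pi_r\Pi_{r+y}=0\qquad\text{if }|y|\le15\ell\text{ and }y\notin\ell\mathbb Z^2.\tag{B1}
$$

Indeed, the two windows overlap in more than a period, so we can work modulo $\ell$. The pattern empties the $B$ sites $(2,0),\dots,(5,0)$. It fills every $B$ site whose first coordinate is $2$ modulo 4, except $(2,0)$ and $(2,1)$. One of the four empty sites, shifted by $y$, lands in such a column. Compatibility therefore requires $y\in\{0,-1,-2,-3\}\times\{0,1\}$ modulo $\ell$. The same must hold for $-y$, which forces $y\equiv0$.

Let $g_r$ be any real function of the $w^\pm_{r,a}$ with $|a|\le2\ell$ and $a\notin(\ell/2)\mathbb Z^2$. Filtering $K_0$ gives $\sum_rj_r\Pi_rg_r\in\mathfrak g$. Hence $\mathfrak g$ contains

$$
G[g]=\Big[\sum_rj_r\Pi_rg_r,\ \sum_{r'}j^\dagger_{r'}\Pi_{r'}\Big]=\sum_r(\alpha_r-\beta_r)\Pi_rg_r .\tag{B2}
$$

To check the second equality, take $r\neq r'$. If $r-r'\in\ell\mathbb Z^2$ or $|r-r'|>15\ell$, neither hop touches the other term, so the terms commute. Otherwise both products vanish by Eq. (B1).

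Define $P_r=\alpha_r(1-\beta_r)\Pi_r$ and $P_r^-=\beta_r(1-\alpha_r)\Pi_r$. Summing over all $\ell\times\ell$ boxes gives

$$
H_1=\frac{L^2}{\ell^2}-G[1]=\frac1{\ell^2}\sum_{\rm boxes}\Big(1-\sum_{r\in{\rm box}}P_r\Big)+\sum_rP_r^- .\tag{B3}
$$

By Eq. (B1), each bracket is a projector. Also, $H_1=0$ exactly when the anchors occupy one coset of $\ell\mathbb Z^2$. The markers and the anchor bond then hold $3n_{\rm m}+1$ bosons per cell.

### 3. Emptying the unused sites

The cell of $r$ consists of the $B$ sites $r+\Lambda$ and the $A$ sites $r-\Lambda$, where $\Lambda=[-\ell/2,\ell/2)^2$. Cells of distinct anchors are disjoint by Eq. (B1). Call a site *unused* if it is not a marker site, a data site, or part of an anchor bond. Let $\chi_r$ project onto having some unused site of the cell occupied. We define $\mathcal D_0$ as the sum of the projectors in Eq. (B3) and all $P_r\chi_r$.

Take

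$$
g^{(2)}=-\tfrac12\sum_a\lambda_a(w_a^++w_a^-).
$$

The sum runs over the data labels of one cell, with $\lambda_a=1$ for $B$ sites and $\lambda_a=-1$ for $A$ sites. In $N_{\rm cell}+g^{(2)}$, each data occupation has coefficient zero and each unused occupation has coefficient at least $1/2$.

Choose the constant in $H_2=N+G[g^{(2)}]+{\rm const}$ so that $H_2$ vanishes on $\ker\mathcal D_0$. We have $N\ge\sum_rP_rN_{{\rm cell}(r)}$. Missing anchors and the terms with $P_r^-$ contribute at most $CH_1$. Hence

$$
H_2\ge\tfrac12\sum_rP_r\chi_r-CH_1 .
$$

Taking $M_1\gg M_2\gg1$ makes $M_1H_1+M_2H_2$ exceed any given multiple of $\mathcal D_0$.

### 4. Target terms

Say that $X\in\mathfrak g$ *implements* a data operator $O$ if $X$ and $X^\dagger$ preserve each crystal, and $X$ acts there as the sum of the $\ell\mathbb Z^2$ translates of $O$. In a crystal, the data site with label $a$ has occupation $\lambda_aw_a^+$. So $G[g]$ implements every diagonal data operator supported within $2\ell$ of an anchor.

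Let $(x,A)$ and $(y,B)$ be nearby data sites, with labels $a'$ and $a$. Filter $J_{y-x}$ to keep only the hops that conserve $H_1$ and lower each of the four operators $G[w_a^\pm]$ and $G[w_{a'}^\pm]$ by one.

Consider a surviving hop from $(y',B)$ to $(x',A)$ that starts or ends in the crystal. It leaves the anchors in place, since it conserves $H_1=0$ and changes only two sites. Modulo $\ell$, the points $y'$ and $-x'$ must then meet all four sets $T_a^\pm$ and $T_{a'}^\pm$. The two crosses are disjoint and $T_a^+\cap T_a^-=\{2a\}$, so

$$
(x',y')\equiv(x,y)\quad\text{or}\quad(x',y')\equiv(-y,-x).
$$

In the second case both sites are unused and empty, so the hop vanishes. The filtered operator thus implements $b^\dagger_{x,A}b_{y,B}$ times signs on nearby data sites.

Let $S_0$ be the data sites of the vertices that support one target term. Let $S\supset S_0$ also include the sign factors of all $A$–$B$ hops within $S_0$. Its diameter is $O(\ell/k)$, which is below $\ell$ for large $k$. Its periodic translates are then disjoint, so a commutator of implementations implements the commutator.

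Commuting a hop with a projector $|c\rangle\langle c|$ on $S$ isolates a matrix unit $|c'\rangle\langle c|$. Any two configurations of $S_0$ with equal particle number are joined by $A$–$B$ hops. Commutators along a self-avoiding sequence of such hops give all the off-diagonal matrix units needed. A last commutator with $|c'\rangle\langle c'|$ leaves the matrix unit unchanged. It also makes the implementation purely off-diagonal and zero for $N\le1$, where every $G[g]$ vanishes.

The target is therefore implemented by some $G[g]+X$, with $X$ Hermitian and off-diagonal.

### 5. The inequality

Consider $G[g]+X-\sum_rP_rh_r$. Its diagonal part is $-\sum_rP_r^-g_r\ge-C\mathcal D_0$. Split its off-diagonal part into local terms according to which sites are filled and which are emptied.

A configuration with no defect near such a term agrees locally with a perfect crystal, on which the matrix element vanishes. The term and its adjoint therefore annihilate all locally defect-free states. Their sum is thus bounded by a constant times the number of nearby defects. The whole difference is at least $-C\mathcal D_0$.

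It follows that $H=M_1H_1+M_2H_2+G[g]+X$ satisfies Eq. (4). Apart from $M_2N$ and a constant, it lies in $\mathfrak g$ and vanishes for $N\le1$. ∎

## Appendix C: Bosonic form of the gauge model

We remove the fermion signs following Bravyi and Kitaev [22]. Let $\gamma_v$ be one Majorana operator at $v$, and let $\nu_v\in\{0,1\}^4$ list the fermion occupations. On the space where the Gauss law holds modulo 2, use the basis

$$
|\nu,E\rangle=\prod_{l=(v,v')}(i\gamma_v\gamma_{v'})^{E_l}\prod_v\gamma_v^{|\nu_v|}(c_v^\dagger)^{\nu_v}|0\rangle\otimes|E\rangle .
$$

Order the links by a period-two coloring in which links of equal color do not touch. Each $\gamma_v$ occurs an even number of times, so this is the occupation basis up to phases.

An even operator at $v$ keeps its single-vertex matrix elements in this basis. The operator $i\gamma_v\gamma_{v'}U_l$ changes only $E_l$, $\nu_v$, and $\nu_{v'}$, with an extra sign fixed by the links that touch $l$. Together with functions of $E$, these operators generate all local gauge-invariant operators and all local matrix units. The correspondence is therefore local in both directions.

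At each vertex, store $\nu_v$ and a copy of the four adjacent fields. The full Gauss law leaves $16\cdot4^3=1024$ states, all with $|q_v|\le3$. Since $\binom{16}{5}>1024$, they can be assigned distinct patterns of $8+q_v$ bosons on 16 sites.

The code projectors detect unassigned patterns and disagreement between the two copies of a field. We multiply every other term by the projector onto a valid code in its neighborhood. Any valid configuration on a square extends to the torus, so local identities can be checked in the gauge theory.

## Appendix D: Many-body gap

Let $\mathcal D$ be $\mathcal D_0$ plus all code and flux projectors, each multiplied by the anchor of its cell. These projectors commute, because the terms of $\mathcal D_0$ on one coset do not involve its data sites, and nearby anchors on different cosets exclude each other. Equation (4) gives

$$
H\ge M\mathcal D+\tilde H_f,
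$$

where $\tilde H_f$ is the anchored fermion Hamiltonian. The two sides act identically on $\ker\mathcal D$.

Write $X\doteq X'$ if $\pm(X-X')\le C\mathcal D+\epsilon_L$, with $C$ independent of $M$. Suppose that $X-X'=\sum_xX_x$, where each $X_x$ commutes with the defect projectors and has norm at most $f(R)$ on states with no defect within $R$ of $x$. Then $X\doteq X'$, as one sees by fixing the defects and summing $f$ over the distance to the nearest one. The one-sided version holds as well.

Define the *lift* of $c_v^\dagger c_{v'}$ as follows. Insert a shortest Wilson line. Then multiply by the anchor and by the projector onto no defects within distance $C(1+|v-v'|)$ of either end. Drop the term if this distance exceeds $L/10$. For a one-body operator $\mathsf b$ with an exponentially decaying kernel, let $\mathcal L(\mathsf b)$ be the sum of its lifted terms over all anchors. Lifts commute with the defect projectors, and $\tilde H_f\doteq\mathcal L(\mathsf h)$.

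Two opposite Chern bands can be rotated into an atomic insulator once the species may mix (compare Ref. [23]). The matrix $\Gamma=\sigma_y\tau_x$ anticommutes with $\mathsf h$. With $\mathsf x=\frac\pi4\,\mathsf h\Gamma/\omega$, we have

$$
e^{-\mathsf x}\,\mathsf h\,e^{\mathsf x}=\omega\Gamma .
$$

The symbol $\mathsf x$ is analytic and anti-Hermitian. Hence $\mathcal U=e^{\mathcal L(\mathsf x)}$ is a translation-invariant, quasi-local unitary that commutes with $\mathcal D$. It does not conserve $N$ and is used only in the proof.

In a defect-free ball of radius $R$, the gauge field is pure gauge and lifts act as ordinary bilinears. By the Lieb–Robinson bound, the rest of the generator affects a term at the center by at most $f(R)$. Therefore

$$
\mathcal U^\dagger\tilde H_f\,\mathcal U\doteq\mathcal L(\omega\Gamma).
$$

Let the four components of $d_v$ annihilate particles with $\Gamma=1$ and holes with $\Gamma=-1$. Then

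$$
c^\dagger\omega\Gamma c=E_0+\tfrac12\sum_vd_v^\dagger d_v+\sum_v\zeta_v^\dagger\zeta_v,\qquad\zeta=(\omega-\tfrac12)^{1/2}d .
$$

The square root is analytic because $\omega\ge1$. The lift of $\zeta_v^\dagger\zeta_v$ is thus at least $-f(R)$ when there is no defect within $R$ of $v$.

Let $Q_v$ be the anchored projector onto $d_v^\dagger d_v\neq0$. Set $H_c=\mathcal D+\sum Q_v$, summed over all anchors and their vertices. This is a sum of commuting projectors. On each crystal, its ground space is a product fermion state times the $\mathbb Z_4$ toric code [24]. Its ground projector $\Theta$ therefore has rank $16\ell^2$.

For large $M$, the estimates above give

$$
\mathcal U^\dagger H\mathcal U-E_0\ge\tfrac12H_c-\epsilon_L,\qquad\|(\mathcal U^\dagger H\mathcal U-E_0)\Theta\|\le\epsilon_L .\tag{D1}
$$

The min–max principle yields the multiplet and gap stated in Sec. IV. The $16\ell^2$ filled-band states are eigenstates of $H$ with energies within $\epsilon_L$ of $E_0$, so they span this multiplet.

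## Appendix E: Stability of the gap

We prove Lemma 2. The theorem of Ref. [18] does not apply directly, because $H$ is not a sum of commuting projectors and the crystal positions are locally distinguishable. We follow its method, using translation invariance to handle the crystal positions (compare Part II of Ref. [25]).

We use the standard quasi-locality estimates [18,25]. Finite-time evolution preserves faster-than-power decay and changes strengths by constant factors. So does averaging an evolution against a rapidly decaying function of time, when its generator has stretched-exponential tails.

*Local indistinguishability.* Let $O$ be supported within $R\le L/10$ of $x$. Let $\Theta_R$ project onto the common kernel of the terms of $H_c$ within $R+C$ of $x$. Anchors outside the support of $O$ fix the crystal position $j$, so $O$ cannot change it. Within one crystal, toric-code states are locally indistinguishable (Corollary 1 of Ref. [18]). Hence

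$$
\Theta_RO\Theta_R=\sum_j\varphi_j(O)\,\Theta_{R,j},
$$

where $\Theta_{R,j}$ is the part of $\Theta_R$ with position $j$. The states $\varphi_j$ are the translates of one $\ell$-periodic state. This has two consequences:

1. Applying the identity to $O^\dagger O$ gives $\|O\Theta_R\|=\|O\Theta\|$.
2. If $O$ is an average of translates over an $\ell\times\ell$ box, then $\varphi_j(O)$ does not depend on $j$.

*Block diagonalization.* Let $W$ have strength $\eta$. Suppose that the gap of $H+\lambda W$ above its lowest $16\ell^2$ levels is at least $1/4$ for $0\le\lambda\le\lambda_1$. Quasi-adiabatic continuation gives a translation-invariant unitary that carries its ground projector to that of $H$. After this rotation, $H+\lambda_1W$ becomes $H'=H+\sum_xW'_x$, where $W'$ has strength $O(\eta)$.

Choose a real, rapidly decaying $\phi(t)$ with integral one and Fourier support in $(-\frac14,\frac14)$. Put $\mathcal F_H(O)=\int\phi(t)e^{iHt}Oe^{-iHt}dt$. Writing $H=\sum_xH_x$, we have

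$$
H'-H=\sum_xB_x,\qquad B_x=\mathcal F_{H'}(H_x+W'_x)-\mathcal F_H(H_x).
$$

Each $B_x$ commutes with the common ground projector of $H$ and $H'$. By Duhamel's formula, $B$ has strength $O(\eta)$.

Now conjugate everything by $\mathcal U$. By Eq. (D1), the ground projector becomes $\Theta$ up to $\epsilon_L$. Average $B_x$ over an $\ell\times\ell$ box, which leaves $\sum_xB_x$ unchanged. By consequence 2, subtracting a scalar then gives $\|B_x\Theta\|\le\epsilon_L$.

*Relative bound.* Let $B_x^R$ be a Hermitian truncation of $B_x$ to radius $R$. By consequence 1, $\|B_x^R\Theta_R\|\le\eta f(R)+\epsilon_L$. Therefore

$$
\tilde B_x^R=(1-\Theta_R)B_x^R(1-\Theta_R)
$$

is within $3(\eta f(R)+\epsilon_L)$ of $B_x$.

The difference $\tilde B_x^R-\tilde B_x^{R-1}$ is annihilated on both sides by $\Theta_R$. As a quadratic form, it is bounded by its norm times $1-\Theta_R$. That projector is at most the sum of the terms of $H_c$ in the ball. Each term of $H_c$ lies in $O(R^2)$ such balls, and $\sum_RR^2f(R)$ converges. Summing over $R\le L/10$ and over $x$ gives

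$$
\pm\sum_xB_x\le(C\eta+\epsilon_L)H_c+\epsilon_L .
$$

Combined with Eq. (D1), this shows that the lowest $16\ell^2$ levels are split by at most $\epsilon_L$ and have a gap of at least $\frac12-C\eta-\epsilon_L$. For small $\eta$ and large $L$, the gap exceeds $3/8$. The gap is continuous in $\lambda$, so it can never fall to $1/4$, and the conclusion holds up to $\lambda=1$. ∎
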